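\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\L{\mathrm L}
\def\H{\mathrm H}
\def\C{\mathcal C}
\def\D{\mathrm D}
\def\cL{\mathcal L}
\def\eps{\varepsilon}
\def\p{\partial}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\fa{\mathfrak a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Self-similar blow-up for the 3d cubic Anderson-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct finite time blow-up solutions of the focusing cubic Schr\"odinger equation with a spatial white noise potential on the three dimensional torus. Almost surely, a self-similar singularity of the Euclidean equation can be produced at any finite set of points, and the noise adds no unstable direction to it. We first conjugate the Anderson operator to the Laplacian up to a remainder of lower order, using an exponential transform truncated at each scale. We then compare the random and Euclidean flows on time intervals that shrink with the singularity. The frequencies on which this comparison fails are controlled by a conservation law for the defect of compactness, and a topological argument concludes.
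\end{abstract}

\section{Introduction}

This paper deals with singularity formation for the equation
\begin{equation}\label{Eq:NLS}
\begin{cases}\ii\p_tu=Hu-|u|^2u\\ u(0)=u_0\end{cases}
\end{equation}
on $\T^3=(\R/2\pi\mathbb Z)^3$, where $H$ is the renormalization of $-\Delta+\xi$ and $\xi$ is a real spatial white noise. The equation models an attractive Bose-Einstein condensate in a disordered medium, and blow-up corresponds to the collapse of the condensate. The renormalization constant only affects the phase of $u$, and we choose it so that $H\geqslant1$.

The study of such equations began in dimension 2 with \cite{DW}. In dimension 3, the operator $H$ was constructed in \cite{Labbe,GUZ}, and \cite{GUZ} gives local solutions of the cubic equation for data in its domain $\D(H)$. The later three dimensional works \cite{DJZ,MZ26} obtain global solutions for defocusing and Hartree nonlinearities. To our knowledge, it has remained open whether a solution of \eqref{Eq:NLS} can have a finite lifespan.

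Without noise, blow-up on $\R^3$ follows from the virial identity \cite{Glassey}, and this argument extends to noises which are white in time and smooth in space \cite{dBD}. With a potential $\xi$, the identity contains the pairing of $x\cdot\nabla\xi$ with $|u|^2$. For a bump of unit mass and width $\lambda$ located away from the origin, this term has typical size $\lambda^{-5/2}$, which exceeds the kinetic energy $\lambda^{-2}$. We therefore follow a constructive approach.

The singularity observed in simulations of the Euclidean equation is self-similar (see \cite{SS}). Its existence was established by Donninger and Sch\"orkhuber \cite{DS}, with a rigorous computer-assisted proof. After a rescaling, their theorem provides $\omega\in\R$ and a nonzero radial function $Q\in\C^\infty(\R^3)\cap\L^4(\R^3)$ with $\nabla Q\in\L^2(\R^3)$ such that
\begin{equation}\label{Eq:S}
S(t,x)=(-t)^{-\frac12-\ii\omega}\,Q\Big(\frac{x}{\sqrt{-t}}\Big)\quad\text{solves}\quad\ii\p_tS+\Delta S+|S|^2S=0\quad\text{for }t<0.
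\end{equation}
We fix any pair $(\omega,Q)$ with these properties. The limit $c_Q=\lim_{|y|\to\infty}|y||Q(y)|$ exists and is positive (Lemma \ref{Lem:Profile}). Given $T>0$, distinct points $x_1,\dots,x_J\in\T^3$ and a smooth cut-off $\chi$ equal to 1 near the origin and of small support, set
\begin{equation}\label{Eq:Sstar}
S_*(t,x)=\sum_{j=1}^J\chi(x-x_j)\,S(t-T,x-x_j).
\end{equation}

\begin{theo}{(Self-similar blow-up)}\label{Th:BlowUp}
Almost surely, the following holds. Let $x_1,\dots,x_J\in\T^3$ be distinct, $h\in\D(H)$, $s\in[0,\frac12)$ and $\eps>0$. There is a cut-off $\chi$ such that, for every small enough $T>0$, equation \eqref{Eq:NLS} has a solution $u\in\C([0,T),\D(H))\cap\C^1([0,T),\L^2)$ with $|u(0)-h|_{\H^s}\leqslant\eps$ and, for some $\nu>0$,
\begin{equation}\label{Eq:Main}
|u(t)-S_*(t)|_{\L^\infty}\lesssim(T-t)^{-\frac12+\nu},\qquad u(t)-S_*(t)\text{ converges in }\L^3(\T^3)\text{ as }t\to T.
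\end{equation}
In particular, $u$ blows up at time $T$, with
$$|u(t)|_{\L^\infty}\sim\frac{|Q|_{\L^\infty}}{\sqrt{T-t}}\qquad\text{and}\qquad|u(t)|_{\L^3}^3\sim2\pi Jc_Q^3\,|\log(T-t)|.$$
\end{theo}

For $s\in[0,\frac12)$, the space $\D(H^{s/2})$ is the usual Sobolev space $\H^s$, in which $\D(H)$ is dense. Hence the data with arbitrarily short lifespan are dense in each of these noise-independent spaces. This contrasts with dimension 2, where local wellposedness holds in spaces that do not depend on the noise \cite{MZ24,Mackowiak}.

Our second result concerns stability. The Euclidean flow linearized at $S$, written in self-similar variables, has a finite number $m$ of non-decaying modes (Corollary \ref{Cor:Spectrum}). Five of them come from the invariance under changes of phase and under translations in space and time. For $\ell\in(0,1]$, we equip $\D(H)$ with the norm
$$|v|_{(\ell)}^2=\ell\,|H^{1/2}v|_{\L^2}^2+\ell^3|Hv|_{\L^2}^2,$$
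for which the above solutions have size of order one when $\ell=\sqrt{T-t}$.

\begin{theo}{(Stability)}\label{Th:Stability}
There is $\delta>0$, depending only on $Q$, such that almost surely the following holds for some $c,C>0$. For $x_0\in\T^3$ and $\ell$ small enough, there are $u_*\in\D(H)$ and a real subspace $\mathcal V\subset\D(H)$ of dimension at most $m-5$ with this property. If $|u_0-u_*|_{(\ell)}\leqslant c\ell^\delta$, then there is $v\in\mathcal V$ with $|v|_{(\ell)}\leqslant C\ell^\delta$ such that the solution starting from $u_0+v$, multiplied by a constant phase, satisfies \eqref{Eq:Main} with
$$J=1,\qquad T=\ell^2(1+O(\ell^\delta)),\qquad x_1=x_0+O(\ell^{1+\delta}).$$
\end{theo}

Thus, if the profile is linearly stable for the Euclidean equation, that is if $m=5$, self-similar blow-up occurs for an open set of data in $\D(H)$. Simulations suggest that this is the case for the profile of \cite{DS}. We neither prove nor use it.

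The starting point of the proof is the strategy of Mackowiak \cite{Mackowiak} for the 2d Anderson-Gross-Pitaevskii equation, which builds on \cite{HL,BGT,MZ24}. There, an exponential transform and a truncated paracontrolled map turn the random operator into a deterministic one plus a remainder of lower order. The remainder is then negligible on time intervals whose length decreases with the frequency, and this yields Strichartz estimates. We apply the same principle on the intervals of length $\lambda^2$ during which a singularity has width about $\lambda$. In Section \ref{Sec:Operator}, we obtain a map $\Gamma:\H^2\to\D(H)$ such that $\Gamma-1$ is smoothing and $H\Gamma+\Delta$ has order less than 2. A paracontrolled map of this kind was built in dimension 3 in \cite{DJZ}. Ours only requires the quadratic form of $H$. It turns $S_*$ into an approximate solution $\Gamma S_*$.

It remains to correct this approximation. For the Euclidean equation, stable self-similar blow-up is known for slightly supercritical powers \cite{MRS}, and Li \cite{Li} proved finite codimensional stability of self-similar profiles through Strichartz estimates for the linearized operator. A self-similar solution of a defocusing equation was recently transferred to a high dimensional torus in \cite{OpenAI}. These works concern equations with constant coefficients. Here, multiplication by a smooth function does not preserve $\D(H)$. Moreover, the remainder $H\Gamma+\Delta$ is unbounded, so it is not negligible at frequencies much larger than $\lambda^{-1}$. We do not follow these frequencies. Instead, we show in Proposition \ref{Prop:Limit} that the part of the norm which is lost in the Euclidean limit is constant in time. Since $|\cdot|_{(\ell)}$ is subcritical, this part decays as the scale shrinks. The finitely many remaining directions are handled by a shooting argument based on Brouwer's theorem, in the spirit of \cite{CMM,MRRS}.

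\subsection*{Notations and conventions}
\begin{itemize}
\item $|\cdot|_E$ is the norm of $E$, $|\cdot|_p$ that of $\L^p$, and $\langle f,g\rangle=\re\int f\overline g$. Function spaces are regarded as real vector spaces, and functions on a torus as periodic functions on $\R^3$.
\item $f(u)=|u|^2u$, so that $f'(u)w=2|u|^2w+u^2\overline w$.
\item $\lambda=\lambda(t)=\sqrt{T-t}$ and $(D_\ell v)(y)=\ell^{1+2\ii\omega}v(\ell y)$. Thus $D_\ell[S(\ell^2t)]=S(t)$.
\item $(\Delta_k)_{k\in\N}$ are Littlewood-Paley projectors on $\T^3$, $\Delta_0$ containing the low frequencies.
\item We fix $b=\frac25$ and $a=\frac13$. Implicit constants may depend on the realization of the noise, on $Q$ and on $J$.
\end{itemize}

\section{Preliminaries}

\subsection{The self-similar solution}

The next lemma is proved in Appendix \ref{Sec:Appendix}.

\begin{lemme}\label{Lem:Profile}
The limit $c_Q$ exists and is positive. For all $k,n\in\N$,
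$$|\p_t^n\nabla^kS(t,x)|\lesssim_{k,n}\big(\sqrt{-t}+|x|\big)^{-1-k-2n}.$$
\end{lemme}

In \eqref{Eq:Sstar}, we take $\chi=\chi_0(\cdot/r_0)$, where $0\leqslant\chi_0\leqslant1$ is smooth, equal to 1 on the unit ball and supported in the ball of radius 2. The radius $r_0\leqslant1$ is such that the points $x_j$ are at mutual distance at least $5r_0$. We always assume $\lambda\leqslant r_0$. All estimates below are uniform with respect to such points.

\begin{cor}\label{Cor:Sstar}
With constants independent of $r_0$,
\begin{align}
|\p_t^nS_*|_{\H^s}&\lesssim\lambda^{\frac12-s-2n}&&\text{if }s>-\tfrac32\text{ and }s+2n>\tfrac12,\label{Eq:Sstar1}\\
|S_*|_{\H^s}&\lesssim r_0^{\frac12-s}&&\text{if }0\leqslant s<\tfrac12.\label{Eq:Sstar2}
\end{align}
Moreover, $e_*=\ii\p_tS_*+\Delta S_*+f(S_*)$ and $\p_te_*$ are bounded by a constant depending on $r_0$.
\end{cor}

\begin{proof}
Split $\p_t^nS_*$ smoothly into pieces supported where $\lambda+|x-x_j|\approx r$, with $r$ dyadic between $\lambda$ and $r_0$. By Lemma \ref{Lem:Profile}, each piece has $\H^s$ norm $O(r^{\frac12-s-2n})$. For $s<0$, this uses the embedding $\L^p\subset\H^s$ with $\frac1p=\frac12-\frac s3$. Summing over $r$ gives both bounds. Finally, $e_*$ is supported where $r_0\leqslant|x-x_j|\leqslant2r_0$ for some $j$.
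\end{proof}

\subsection{The Euclidean linearized flow}

Let $X=\{w\in\L^6(\R^3),\ \nabla w\in\L^2,\ \Delta w\in\L^2\}$, with the Hilbert norm $|w|_X^2=|\nabla w|_2^2+|\Delta w|_2^2$. The space $\C_c^\infty$ is dense in $X$, and $\e^{\ii t\Delta}$ is a unitary group on $X$. By Lemma \ref{Lem:Profile}, the operator $f'(S(t))$ is bounded from $X$ to $\H^2\subset X$ and depends continuously on $t<0$. Hence, for $W\in X$, the problem
\begin{equation}\label{Eq:Lin}
\ii\p_tw=-\Delta w-f'(S)w,\qquad w(-1)=W
\end{equation}
has a solution $w\in\C([-1,0),X)$, with $\p_tw\in\C([-1,0),\L^2)$. It is unique among solutions which are locally bounded in $X$. Indeed, the difference of two such solutions belongs to $\L^2$, and Gronwall's lemma applies.

We define a bounded operator on $X$ by $\cL W=D_{1/2}[w(-\frac14)]$. For $q\in\N$ and $K=2^q$, the scaling invariance of $S$ gives
\begin{equation}\label{Eq:Lq}
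\cL^qW=D_{1/K}[w(-K^{-2})],\qquad|\cL^qW|_X^2=K^{-1}|\nabla w(-K^{-2})|_2^2+K^{-3}|\Delta w(-K^{-2})|_2^2.
\end{equation}
The functions $\ii S$, $\p_{x_1}S,\p_{x_2}S,\p_{x_3}S$ and $\p_tS$ solve \eqref{Eq:Lin}. Their values at $t=-1$ are eigenvectors of $\cL$ with eigenvalues $1,2,2,2,4$. They span a space $E_0$ of dimension 5.

\section{Conjugation of the operator}\label{Sec:Operator}

\subsection{The quadratic form}

We use the following description of the Anderson operator. See \cite[Section 3]{MO} for the form on $\T^3$, and \cite{GUZ,MvZ} for the construction of the stochastic terms.

\begin{prop}\label{Prop:Form}
Almost surely, there are a real function $Y$, belonging to $\C^s(\T^3)$ for all $s<\frac12$, and a real distribution $Z$ of H\"older regularity strictly greater than $-1$, with the following property. Set $\rho=\e^Y$. Then $H$ is the self-adjoint operator associated with the closed form
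$$\fa(\rho\phi,\rho\psi)=\int\rho^2\,\nabla\phi\cdot\overline{\nabla\psi}+Z(\phi\overline\psi),\qquad\phi,\psi\in\H^1(\T^3),$$
and $\fa(\rho\phi,\rho\phi)\approx|\phi|_{\H^1}^2$.
\end{prop}

Here $Z$ includes the factor $\rho^2$ and the constant which makes $H\geqslant1$. We fix such a realization, and the rest of the paper is deterministic. Writing $Z=(1-\Delta)(1-\Delta)^{-1}Z$, we get bounded real $Z_0$ and $Z_1$ with
\begin{equation}\label{Eq:Z}
Z(F)=\int Z_0F+Z_1\cdot\nabla F.
\end{equation}
Interpolation gives $\D(H^{s/2})=\rho\H^s$ for $s\in[0,1]$. This space equals $\H^s$ when $s<\frac12$, since $\rho^{\pm1}$ are then multipliers of $\H^s$.

We now remove the low frequencies from the exponential transform. For $r\in(0,1]$, let $Y_r$ be a mollification of $Y$ at scale $r$ and let $\sigma_r=\e^{Y-Y_r}$. Then
\begin{equation}\label{Eq:sigma}
|\sigma_r-1|_\infty+r|\nabla Y_r|_\infty\lesssim r^b,\qquad\sigma_r\H^1=\rho\H^1.
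\end{equation}
Define
$$\fa_r(u,v)=\int u\overline v+r^2\fa(u,v),\qquad(\phi,\psi)_r=\int\phi\overline\psi+r^2\nabla\phi\cdot\overline{\nabla\psi},\qquad|\phi|_{1,r}^2=(\phi,\phi)_r.$$

\begin{lemme}\label{Lem:Scale}
Uniformly in $r\in(0,1]$, we have $\fa_r(\sigma_r\phi,\sigma_r\phi)\approx|\phi|_{1,r}^2$ and
$$|\fa_r(\sigma_r\phi,\sigma_r\psi)-(\phi,\psi)_r|\lesssim r^b|\phi|_{1,r}|\psi|_{1,r}.$$
\end{lemme}

\begin{proof}
We have $\sigma_r\phi=\rho\,\e^{-Y_r}\phi$, and $|\e^{-Y_r}\phi|_{1,r}\approx|\phi|_{1,r}$ by \eqref{Eq:sigma}. This gives the equivalence. Next,
$$\fa(\sigma_r\phi,\sigma_r\psi)=\int\sigma_r^2(\nabla\phi-\phi\nabla Y_r)\cdot\overline{(\nabla\psi-\psi\nabla Y_r)}+Z(\e^{-2Y_r}\phi\overline\psi).$$
By \eqref{Eq:Z}, the last term is $O(r^{-1}|\phi|_{1,r}|\psi|_{1,r})$. We conclude with \eqref{Eq:sigma}.
\end{proof}

\subsection{The domain of $H$}

Let $G_r=(1+r^2H)^{-1}(1-r^2\Delta)$. It maps $\H^2$ to $\D(H)$, and
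\begin{equation}\label{Eq:HG}
HG_r+\Delta=-r^{-2}(G_r-1).
\end{equation}

\begin{lemme}\label{Lem:G}
For $\phi\in\H^2$ and $r\in(0,1]$,
$$|(G_r-1)\phi|_2+r|(G_r-1)\phi|_6\lesssim r^b|(1-r^2\Delta)\phi|_2.$$
\end{lemme}

\begin{proof}
Write $G_r\phi=\sigma_r(\phi+\vartheta)$ with $\vartheta\in\H^1$, and let $A=|(1-r^2\Delta)\phi|_2$, so that $|\phi|_{1,r}\leqslant A$. For $\psi\in\H^1$,
$$\fa_r(G_r\phi,\sigma_r\psi)=\int(1-r^2\Delta)\phi\,\sigma_r\overline\psi=(\phi,\psi)_r+O(r^bA|\psi|_2).$$
By Lemma \ref{Lem:Scale}, it follows that $|\fa_r(\sigma_r\vartheta,\sigma_r\psi)|\lesssim r^bA|\psi|_{1,r}$. The choice $\psi=\vartheta$ gives $|\vartheta|_{1,r}\lesssim r^bA$. Finally, $(G_r-1)\phi=\sigma_r\vartheta+(\sigma_r-1)\phi$, and $r|\cdot|_6\lesssim|\cdot|_{1,r}$ by the Sobolev embedding.
\end{proof}

We apply to each dyadic block the transform adapted to its frequency, by setting
$$\Gamma=\sum_{k\in\N}G_{2^{-k}}\Delta_k.$$

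\begin{prop}\label{Prop:Gamma}
The map $\Gamma$ is bounded from $\H^s$ to $\D(H^{s/2})$ for $s\in[0,2]$. For $\phi\in\H^2$,
$$|(\Gamma-1)\phi|_2\lesssim|\phi|_{\H^{-a}},\qquad|(\Gamma-1)\phi|_6\lesssim|\phi|_{\H^{1-a}},\qquad|(H\Gamma+\Delta)\phi|_2\lesssim|\phi|_{\H^{2-a}}.$$
\end{prop}

\begin{proof}
By Lemma \ref{Lem:G} and \eqref{Eq:HG}, the $k$-th block contributes to the three left hand sides at most a constant times $2^{-bk}|\Delta_k\phi|_2$, $2^{(1-b)k}|\Delta_k\phi|_2$ and $2^{(2-b)k}|\Delta_k\phi|_2$ respectively. These bounds can be summed because $a<b$. As $H$ is closed, $\Gamma$ is bounded for $s=0$ and $s=2$. The other cases follow by interpolation.
\end{proof}

For $\ell\in(0,1]$, let $\T_\ell=\ell^{-1}\T^3$ and let $H_\ell=\ell^2D_\ell HD_\ell^{-1}$, acting on $\L^2(\T_\ell)$. Then
$$|v|_{(\ell)}^2=|H_\ell^{1/2}D_\ell v|_2^2+|H_\ell D_\ell v|_2^2.$$
Write $\rho_\ell=\rho(\ell\,\cdot)$. If $v\in\D(H_\ell)$, then $\phi=v/\rho_\ell$ is a weak solution of
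\begin{equation}\label{Eq:Elliptic}
-\dv\big(\rho_\ell^2\nabla\phi+\ell Z_1(\ell\,\cdot)\phi\big)+\ell Z_1(\ell\,\cdot)\cdot\nabla\phi+\ell^2Z_0(\ell\,\cdot)\phi=\rho_\ell H_\ell v.
\end{equation}

\begin{lemme}\label{Lem:Elliptic}
There is $\alpha>0$ such that, uniformly in $\ell\in(0,1]$ and $v\in\D(H_\ell)$,
$$|v|_6+|\nabla(v/\rho_\ell)|_2\lesssim|H_\ell^{1/2}v|_2,\qquad|v|_{\C^\alpha}\lesssim|v|_6+|H_\ell v|_2.$$
Moreover, for each $\tau>0$, the operator norm of $\e^{-\tau H_\ell}-\e^{\tau\Delta}$ on $\L^2(\T_\ell)$ tends to 0 with $\ell$.
\end{lemme}

\begin{proof}
The first bound is invariant under scaling, and for $\ell=1$ it follows from Proposition \ref{Prop:Form}. Equation \eqref{Eq:Elliptic} is uniformly elliptic, with uniformly bounded real coefficients. Its right hand side is in $\L^2$, and $2>\frac32$. The De Giorgi-Nash estimate \cite[Theorem 8.24]{GT} thus bounds a H\"older norm of $\phi$ on any unit ball by the $\L^2$ norms of $\phi$ and $H_\ell v$ on the concentric ball of radius 2. This gives the second bound, since $\rho_\ell$ is bounded in $\C^b$.

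Lemma \ref{Lem:G} with $r=\ell$ shows that $(1+H_\ell)^{-1}-(1-\Delta)^{-1}$ has norm $O(\ell^b)$ on $\L^2(\T_\ell)$. The last claim follows, because $x\mapsto\e^{-\tau x}$ is a uniform limit on $[0,\infty)$ of polynomials in $(1+x)^{-1}$.
\end{proof}

\section{Anderson-Schr\"odinger equation}

\subsection{The linear equation}

In this subsection, $K>1$ is fixed and $I=[-1,-K^{-2}]$. The term $2|S|^2g$ of $f'(S)g$ does not change the $\L^2$ norm of a solution $g$. The term $S^2\overline g$ changes it by a weighted integral of $g^2$. Since the operator is nonnegative, the two factors of $g^2$ oscillate in time in the same direction. The next lemma is a normal form which uses this fact to discard the high frequencies.

\begin{lemme}\label{Lem:NormalForm}
Let $A\geqslant0$ be self-adjoint on an $\L^2$ space and $V\in\C^1(I,\L^\infty)$. Let $g\in\C(I,\L^2)$ be a mild solution of $\ii\p_tg=Ag+k$ with $k\in\L^\infty(I,\L^2)$. For $\mu>0$, set
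$$B_V(g_1,g_2)=\int_0^\infty\e^{-\mu\tau}\int V\,(\e^{-\tau A}g_1)(\e^{-\tau A}g_2)\,\d x\,\d\tau.$$
Then, for $t\in I$ and with an absolute constant,
$$\left|\int_{-1}^t\Big(\int Vg^2\,\d x-\mu B_V(g,g)\Big)\d t'\right|\lesssim\frac1\mu\,|V|_{\C^1\L^\infty}|g|_{\L^\infty\L^2}\big(|g|_{\L^\infty\L^2}+|k|_{\L^\infty\L^2}\big).$$
\end{lemme}

\begin{proof}
Applying a spectral projector of $A$ to $g$ and $k$, and passing to the limit at the end, we may assume that $A$ is bounded. An integration by parts in $\tau$ gives $2B_V(Ag,g)=\int Vg^2-\mu B_V(g,g)$. By the equation,
$$\int Vg^2-\mu B_V(g,g)=\ii\frac{\d}{\d t}B_V(g,g)-\ii B_{\p_tV}(g,g)-2B_V(k,g).$$
We integrate in time and use $|B_V(g_1,g_2)|\leqslant\mu^{-1}|V|_\infty|g_1|_2|g_2|_2$.
\end{proof}

Consider a sequence $\ell_n\to0$, together with times $T_n$ and points $x_{j,n}$ defining $S_*$, the radius $r_0$ being fixed. Set
$$H_n=H_{\ell_n},\qquad y_{j,n}=x_{j,n}/\ell_n,\qquad S_n(t)=D_{\ell_n}[S_*(T_n+\ell_n^2t)].$$
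A convergence \emph{around the $j$-th center} means a local convergence on $\R^3$ after translation by $y_{j,n}$. For $n$ large, $S_n$ coincides with $S$ on any given ball around each center.

\begin{prop}\label{Prop:Limit}
Let $w_n\in\C(I,\D(H_n))\cap\C^1(I,\L^2)$ solve
$$\ii\p_tw_n=H_nw_n-f'(S_n)w_n+h_n,$$
where $h_n\to0$ in $\C^1(I,\L^2)$. Assume that $|H_n^{1/2}w_n|_2^2+|H_nw_n|_2^2$ is bounded uniformly in $n$ and $t$, and is at most 1 at $t=-1$. Then, along a subsequence, $w_n$ converges locally uniformly around the $j$-th center to a solution $w^j$ of \eqref{Eq:Lin}. The initial values $W=(w^j(-1))_j$ satisfy $|W|_{X^J}\leqslant C_0$, where $C_0\geqslant1$ depends only on the noise and on $J$. Moreover, for $t\in I$ and $p\in\{1,2\}$,
\begin{equation}\label{Eq:Defect}
|H_n^{p/2}w_n(t)|_2^2-|H_n^{p/2}w_n(-1)|_2^2\longrightarrow\sum_{j=1}^J\Big(|(-\Delta)^{p/2}w^j(t)|_2^2-|(-\Delta)^{p/2}w^j(-1)|_2^2\Big).
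\end{equation}
The same holds on $\R^3$, with $H_n=-\Delta$, $J=1$, $S_n=S$, $h_n=0$ and $w_n\in\C(I,X)$.
\end{prop}

\begin{proof}
We treat the torus. The proof on $\R^3$ is the same, with $\rho=1$, $Z=0$ and Sobolev embeddings in place of Lemma \ref{Lem:Elliptic}.

\emph{Step 1: the limit.} By Lemma \ref{Lem:Elliptic}, $w_n$ is bounded in $\L^\infty(I,\L^6\cap\C^\alpha)$. Since $|f'(S_n)w_n|_2\lesssim|S_n|_6^2|w_n|_6$, the derivative $g_n=\p_tw_n$ is bounded in $\L^\infty(I,\L^2)$. Hence $w_n$ is equicontinuous in $(t,y)$, and a subsequence converges locally uniformly around each center to some $w^j$. We may also assume that the points $x_{j,n}$ converge, so that $\rho_{\ell_n}$ tends to a positive constant around each center.

Fix $t$. The bound on $\nabla(w_n/\rho_{\ell_n})$ shows that $w^j(t)\in\L^6$ and $|\nabla w^j(t)|_2\lesssim\liminf|H_n^{1/2}w_n(t)|_2$. Testing \eqref{Eq:Elliptic} against a function in $\C_c^\infty$ shows that $H_nw_n(t)\rightharpoonup-\Delta w^j(t)$ around the $j$-th center. This gives the bound on $W$. It also gives
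$$g_n(t)\rightharpoonup g^j(t)=\ii\big(\Delta w^j+f'(S)w^j\big)(t).$$
Thus $\p_tw^j=g^j$, and $w^j$ solves \eqref{Eq:Lin}.

\emph{Step 2: the compact terms.} Let $F_n=f'(S_n)w_n$ and $F_n'=(\p_t[f'(S_n)])w_n$. Both converge in $\L^2$ on the balls of radius $R$ around the centers. Outside these balls, their $\L^2$ norms are $O(R^{-1})$, by Lemma \ref{Lem:Profile} and the $\L^6$ bound on $w_n$. Therefore, the scalar product of $F_n$ or $F'_n$ with $g_n$, $H_nw_n$ or $F_n$ converges, for each $t$, to the sum over $j$ of the corresponding Euclidean products.

The function $g_n$ is a mild solution of $\ii\p_tg_n=H_ng_n-f'(S_n)g_n-F'_n+\p_th_n$. Hence
\begin{align*}
\frac{\d}{\d t}|H_n^{1/2}w_n|_2^2&=2\langle H_nw_n,\ii(F_n-h_n)\rangle,\\
|H_nw_n|_2^2&=|g_n|_2^2+2\langle\ii g_n,F_n-h_n\rangle+|F_n-h_n|_2^2,\\
\frac{\d}{\d t}|g_n|_2^2&=2\im\int\overline{S_n}^2g_n^2+2\langle g_n,\ii(F_n'-\p_th_n)\rangle.
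\end{align*}
The same identities hold for each $w^j$. By dominated convergence, the first one gives \eqref{Eq:Defect} for $p=1$. The other two reduce the case $p=2$ to
\begin{equation}\label{Eq:Quadratic}
\int_{-1}^t\int\overline{S_n}^2g_n^2\longrightarrow\sum_j\int_{-1}^t\int\overline S^2(g^j)^2.
\end{equation}

\emph{Step 3: the quadratic term.} Fix $t'\in I$ and $\tau>0$. By Lemma \ref{Lem:Elliptic}, $\e^{-\tau H_n}g_n(t')$ is bounded in $\C^\alpha$, and its difference with $\e^{\tau\Delta}g_n(t')$ tends to 0 in $\L^2$. It thus converges locally uniformly to $\e^{\tau\Delta}g^j(t')$ around the $j$-th center. Outside the balls of radius $R$, we have $|S_n|^2\lesssim R^{-2}$. It follows that
$$\int\overline{S_n}^2\big(\e^{-\tau H_n}g_n(t')\big)^2\longrightarrow\sum_j\int\overline S^2\big(\e^{\tau\Delta}g^j(t')\big)^2.$$
We integrate against $\mu\e^{-\mu\tau}\d\tau\,\d t'$, using dominated convergence, and apply Lemma \ref{Lem:NormalForm} to $g_n$ and to each $g^j$. The difference between the two sides of \eqref{Eq:Quadratic} is then $O(\mu^{-1})+o(1)$ as $n\to\infty$. Since $\mu$ is arbitrary, \eqref{Eq:Quadratic} follows.
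\end{proof}

The Euclidean case has the following consequence. A closely related spectral property was obtained in other spaces, by a different method, in \cite{Li}.

\begin{cor}\label{Cor:Spectrum}
The spectrum of the complexification of $\cL$ in $\{|z|>2^{-1/2}\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{cor}

\begin{proof}
Let $W_n\rightharpoonup0$ in $X$ with $|W_n|_X\leqslant1$, and apply Proposition \ref{Prop:Limit} with $K=2$. The limit solution vanishes, so \eqref{Eq:Lq} and \eqref{Eq:Defect} give $\limsup|\cL W_n|_X^2\leqslant\frac12$. Let $\Pi_n$ be orthogonal projectors of finite rank increasing to the identity. Unit vectors chosen in $\ran(1-\Pi_n)$ tend weakly to 0, hence $\limsup|\cL(1-\Pi_n)|\leqslant2^{-1/2}$. The essential spectral radius is therefore at most $2^{-1/2}$.
\end{proof}

Let $m$ be the total multiplicity of the eigenvalues of modulus at least 1, and let $P$ be the associated real spectral projector. Then $E_0\subset\ran P$. We fix $\delta\in(0,a)$ such that there is no spectrum in $\{2^{-\delta}\leqslant|z|<1\}$. All these objects depend only on $Q$.

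\subsection{The nonlinear equation}

We first recall the local theory of \cite{GUZ}. It relies on Kato's idea \cite{Kato} of differentiating in time rather than in space.

\begin{lemme}\label{Lem:LWP}
For $u_0\in\D(H)$, equation \eqref{Eq:NLS} has a unique maximal solution, continuous in $\D(H)$ and $\C^1$ in $\L^2$. It can be continued as long as $|Hu|_2$ is bounded. Among solutions with a common $\L^\infty$ bound on a given bounded interval, $u(t)$ is a Lipschitz function of $u_0$ in $\L^2$.
\end{lemme}

\begin{proof}
By Lemma \ref{Lem:Elliptic}, $\D(H)\subset\L^\infty$. Consider the functions $u$ on $[0,T_0]$ with $u(0)=u_0$ and $|Hu|_2+|\p_tu|_2\leqslant R$, with the distance of $\L^\infty\L^2$. The image $v$ of $u$ by the Duhamel map satisfies
$$\p_tv=-\ii\e^{-\ii tH}(Hu_0-f(u_0))+\ii\int_0^t\e^{-\ii(t-t')H}f'(u)\p_tu\,\d t',\qquad Hv=\ii\p_tv+f(u).$$
Moreover, $|f(u(t))-f(u_0)|_2\lesssim R^3t$. So this map is a contraction if $R=C(1+|Hu_0|_2^3)$ with $C$ large and $T_0=T_0(R)$ is small. Uniqueness and the Lipschitz bound follow from Gronwall's lemma in $\L^2$.
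\end{proof}

Our approximate solution is $\Sigma=\Gamma S_*$. Its error is $\mathcal R=\ii\p_t\Sigma-H\Sigma+f(\Sigma)$.

\begin{lemme}\label{Lem:Approx}
We have $|\Sigma|_{(\lambda)}\lesssim1$ and, with a constant depending on $r_0$,
$$\lambda^{\frac12}|\Sigma-S_*|_6+\lambda^{\frac32}|\p_t(\Sigma-S_*)|_2+\lambda^{\frac32}|\mathcal R|_2+\lambda^{\frac72}|\p_t\mathcal R|_2\lesssim\lambda^a.$$
\end{lemme}

\begin{proof}
Proposition \ref{Prop:Gamma} and \eqref{Eq:Sstar1} give the bound on $\Sigma$. Since $a<\frac12$, they also give, for $n\in\{0,1\}$,
$$|(\Gamma-1)\p_t^nS_*|_6\lesssim\lambda^{a-\frac12-2n},\qquad|(\Gamma-1)\p_t^{n+1}S_*|_2+|(H\Gamma+\Delta)\p_t^nS_*|_2\lesssim\lambda^{a-\frac32-2n}.$$
Now
$$\mathcal R=\ii(\Gamma-1)\p_tS_*-(H\Gamma+\Delta)S_*+f(\Sigma)-f(S_*)+e_*.$$
The difference of cubic terms and its time derivative are estimated by placing each factor in $\L^6$, using $|\p_t^nS_*|_6\lesssim\lambda^{-\frac12-2n}$.
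\end{proof}

Given a solution $u$ of \eqref{Eq:NLS}, we set
$$w=u-\Sigma,\qquad N(t)=|w(t)|_{(\lambda(t))}.$$
We also need coordinates for the unstable part of $w$, which has not enough regularity for $P$ to be applied. The constants are chosen in the following order.
\begin{enumerate}
\item Let $\cL$ and $P$ act componentwise on $X^J$, and let $E=(\ran P)^J$. By the choice of $\delta$ and the spectral radius formula, there is $q\geqslant1$ such that $K=2^q$, $\theta=K^{-\delta}$ and $U=\cL^q|_E$ satisfy
\begin{equation}\label{Eq:q}
C_0|\cL^q(1-P)|\leqslant\frac\theta8,\qquad K^{-\frac12}\leqslant\frac\theta8,\qquad|U^{-1}|\leqslant\frac1{8\theta}.
\end{equation}
\item By density, there is a linear map $\mathcal E:E\to(\C_c^\infty)^J$ with $P\mathcal E=\mathrm{Id}$. When $J=1$, we also fix a complement $E_1$ of $E_0$ in $E$.
\item We take $M\geqslant\max(1,6|U|/\theta)$. In the proofs of the theorems, $M$ will have to exceed constants that do not depend on the next choice.
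\item We take $\eta>0$ with
\begin{equation}\label{Eq:eta}
\eta\,C_0(|\cL^q|+|U|)\leqslant\frac\theta{8M}.
\end{equation}
It may be decreased further. Pairings with $\C_c^\infty$ functions separate the points of the Hilbert space $X$, so they are dense in its dual. Hence there is a map $\widetilde P=\sum_i\langle\cdot,\varphi_i\rangle e_i$, with finitely many $\varphi_i\in(\C_c^\infty)^J$ and $e_i\in E$, such that $|\widetilde P-P|\leqslant\eta$ as operators on $X^J$.
\end{enumerate}
The map $\widetilde P$ makes sense on locally integrable functions. We define
$$z(t)=\widetilde P\Big(\big(D_\lambda w(t)\big)(x_j/\lambda+\cdot)\Big)_{1\leqslant j\leqslant J}\in E.$$
By Lemma \ref{Lem:Elliptic}, $|z|\lesssim_{\widetilde P}\lambda^{1/2}|w|_6\lesssim N$.

\begin{prop}\label{Prop:Step}
There is $\eps_*>0$ with the following property. Let $t_0<t_1<T$ satisfy $\lambda(t_0)=\ell$ and $\lambda(t_1)=\ell/K$. Assume that $N(t_0)\leqslant\eps$ and $\ell^\delta\leqslant\eps\leqslant\eps_*$. Then $u$ exists on $[t_0,t_1]$, where $N\lesssim_K\eps$, and
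\begin{equation}\label{Eq:Step}
N(t_1)\leqslant\frac\theta2\eps+|U||z(t_0)|,\qquad|z(t_1)-Uz(t_0)|\leqslant\frac\theta M\eps.
\end{equation}
\end{prop}

\begin{proof}
We replace each function $v$ by $t\mapsto D_\ell[v(T+\ell^2t)]$, without changing its name. The time interval becomes $I$, and
$$\ii\p_tw=H_\ell w-F-\mathcal R,\qquad F=f(\Sigma+w)-f(\Sigma).$$
Constants now depend on $K$ and $r_0$. By Lemmas \ref{Lem:Elliptic} and \ref{Lem:Approx}, $\Sigma$ is bounded in $\L^6\cap\C^\alpha$, $\p_t\Sigma$ is bounded in $\L^2$, and $|\mathcal R|_{\C^1\L^2}\lesssim\ell^a$.

As long as $N\leqslant1$, Lemma \ref{Lem:Elliptic} gives $|w|_\infty\lesssim N$ and $|F|_2\lesssim|w|_6\lesssim|H_\ell^{1/2}w|_2$. Thus
$$\mathcal N=|H_\ell^{1/2}w|_2^2+|\p_tw|_2^2+\ell^{2a}\approx N^2+\ell^{2a}.$$
Moreover, $\p_tF=f'(u)\p_tw+(f'(u)-f'(\Sigma))\p_t\Sigma$ satisfies $|\p_tF|_2\lesssim|\p_tw|_2+|w|_\infty$. Therefore
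$$\frac{\d\mathcal N}{\d t}=2\langle H_\ell w,\ii(F+\mathcal R)\rangle+2\langle\p_tw,\ii\p_t(F+\mathcal R)\rangle\lesssim\mathcal N.$$
Since $\ell^a\leqslant\eps$, a continuity argument and Lemma \ref{Lem:LWP} show that, for $\eps_*$ small, $u$ exists on $I$ and $N+|\p_tw|_2\lesssim\eps$.

Suppose that \eqref{Eq:Step} fails along a sequence with $\eps=\eps_n\to0$, hence $\ell=\ell_n\to0$. We drop the index $n$ on $w$, $u$ and $\Sigma$, and write $S_n$ for the rescaled $S_*$. The function $w/\eps$ solves the equation of Proposition \ref{Prop:Limit} with
$$h_n=-\eps^{-1}\big(F-f'(S_n)w+\mathcal R\big).$$
Let us check that $h_n\to0$ in $\C^1(I,\L^2)$. First, $|\mathcal R|_{\C^1\L^2}/\eps\lesssim\ell^{a-\delta}\to0$. Next, $\Sigma-S_n$ is bounded in $\C^\alpha$ and tends to 0 in $\L^6$, so it tends to 0 in $\L^\infty$. Expanding the cubic terms,
\begin{align*}
|F-f'(S_n)w|_2&\lesssim\big(|w|_6+|\Sigma-S_n|_6\big)|w|_6,\\
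|\p_t(F-f'(S_n)w)|_2&\lesssim\big(|w|_\infty+|\Sigma-S_n|_\infty+|\p_t(\Sigma-S_n)|_2\big)\big(|\p_tw|_2+|w|_\infty\big).
\end{align*}
Both right hand sides are $o(\eps)$.

Proposition \ref{Prop:Limit} now provides a subsequence and $W$ with $|W|_{X^J}\leqslant C_0$ such that
$$z(t_0)/\eps\to\widetilde PW,\qquad z(t_1)/\eps\to\widetilde P\cL^qW.$$
By \eqref{Eq:Defect} and \eqref{Eq:Lq}, $\limsup N(t_1)^2/\eps^2\leqslant K^{-1}+|\cL^qW|_{X^J}^2$. With \eqref{Eq:q} and \eqref{Eq:eta}, this gives
$$\limsup\frac{N(t_1)}\eps\leqslant\frac\theta4+|U||PW|\leqslant\frac{3\theta}8+|U||\widetilde PW|.$$
Finally, $P\cL^q=UP$, so \eqref{Eq:eta} gives $|\widetilde P\cL^qW-U\widetilde PW|\leqslant\theta/(8M)$. Hence \eqref{Eq:Step} holds for $n$ large, a contradiction.
\end{proof}

We iterate this step. Let $B$ be the closed ball of radius 4 in $E$.

\begin{prop}\label{Prop:Shooting}
Let the time $T$, the points $x_j$ and the data $u(0)\in\D(H)$ depend continuously on $\zeta\in B$. Assume that, for all $\zeta\in B$ and with $\ell_0=\sqrt T$,
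\begin{equation}\label{Eq:Init}
N(0)\leqslant M\ell_0^\delta\leqslant\eps_*,\qquad|\ell_0^{-\delta}z(0)-\zeta|\leqslant1.
\end{equation}
Then, for some $\zeta\in B$, the solution exists on $[0,T)$ and satisfies \eqref{Eq:Main}.
\end{prop}

\begin{proof}
Let $\ell_n=K^{-n}\ell_0$, $t_n=T-\ell_n^2$, $z_n=\ell_n^{-\delta}z(t_n)$ and $\widehat U=U/\theta$, so that $|\widehat U^{-1}|\leqslant\frac18$. Suppose that $N(t_n)\leqslant M\ell_n^\delta$ and $|z_n|<3$. Proposition \ref{Prop:Step} with $\eps=M\ell_n^\delta$, together with $M\geqslant6|U|/\theta$, gives
\begin{equation}\label{Eq:Iterate}
N(t_{n+1})\leqslant M\ell_{n+1}^\delta,\qquad|z_{n+1}-\widehat Uz_n|\leqslant1.
\end{equation}
Define $O_0=F_0=B$ and
$$O_{n+1}=\{\zeta\in O_n,\ |z_n|<3\},\qquad F_{n+1}=\{\zeta\in F_n,\ |z_n|\leqslant2\}.$$
We argue by induction on $n$. For $\zeta\in O_n$, the solution exists on $[0,t_n]$, with bounds on $|u|_\infty$ and $|\p_tu|_2$ that are uniform in $\zeta$. By Lemma \ref{Lem:LWP}, $z_n$ is continuous on $O_n$. Hence $O_{n+1}$ is open in $B$ and $F_{n+1}\subset O_{n+1}$ is compact.

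Suppose that some $F_n$ is empty. Let $\beta:E\to[0,1]$ be continuous, with $\beta(z)=1$ for $|z|\leqslant1$ and $\beta(z)=0$ for $|z|\geqslant2$. Set $p_n=\prod_{i<n}\beta(z_i)$ on $O_n$ and $p_n=0$ elsewhere. This function is continuous and supported in $F_n$. Thus
$$\Phi=\sum_{n\geqslant0}(p_n-p_{n+1})\,\widehat U^{-n}z_n$$
is a finite sum and defines a continuous map from $B$ to $E$. Given $\zeta$, let $n$ be the first index with $|z_n|>1$. If $p_{n+1}=0$, then $\Phi=\widehat U^{-n}z_n\neq0$. Otherwise, \eqref{Eq:Iterate} gives $|z_{n+1}|>7$, so that $p_{n+2}=0$ and
$$\widehat U^n\Phi=z_n+p_{n+1}\big(\widehat U^{-1}z_{n+1}-z_n\big).$$
The last term has norm at most $\frac18$, so again $\Phi\neq0$. On the boundary of $B$, we have $|z_0|\geqslant3$, hence $\Phi=z_0$ and $|\Phi-\zeta|\leqslant1$. By Brouwer's theorem, $\Phi$ has a zero, which is a contradiction.

There is therefore $\zeta\in\bigcap_nF_n$. The corresponding solution exists on $[0,T)$ and satisfies $N\lesssim\lambda^\delta$. By the equation for $w$ and Lemma \ref{Lem:Approx}, $v=u-S_*$ satisfies
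$$|v|_6\lesssim\lambda^{\delta-\frac12},\qquad|\p_tv|_2\lesssim\lambda^{\delta-\frac32}.$$
The function $D_\lambda v$ is bounded in $\C^\alpha$ and is $O(\lambda^\delta)$ in $\L^6$. By interpolation, it is $O(\lambda^{2\nu})$ in $\L^\infty$ for some $\nu>0$. This is the first part of \eqref{Eq:Main}. For $t,t'\in[t_n,t_{n+1}]$,
$$|v(t)-v(t')|_3\leqslant|v(t)-v(t')|_2^{1/2}|v(t)-v(t')|_6^{1/2}\lesssim\ell_n^\delta.$$
These bounds are summable, so $v$ converges in $\L^3$.
\end{proof}

It remains to choose the initial data. For $\zeta\in E$ and $\ell$ small, let $\phi_\zeta$ be the function on $\T^3$ given by
$$\phi_\zeta=\ell^\delta\sum_{j=1}^J\big(D_\ell^{-1}(\mathcal E\zeta)_j\big)(\cdot-x_j).$$
By scaling and Proposition \ref{Prop:Gamma}, for $s\in[0,2]$,
\begin{equation}\label{Eq:phi}
|\phi_\zeta|_{\H^s}\lesssim\ell^{\delta+\frac12-s}|\zeta|,\qquad|\Gamma\phi_\zeta|_{(\ell)}\lesssim\ell^\delta|\zeta|,\qquad\ell^{\frac12}|(\Gamma-1)\phi_\zeta|_6\lesssim\ell^{\delta+a}|\zeta|.
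\end{equation}
The constants do not depend on $r_0$, $M$ or $\widetilde P$.

\begin{proof}[Proof of Theorem \ref{Th:BlowUp}.]
Let $\ell=\sqrt T$ and, for $\zeta\in B$,
$$u(0)=\Sigma(0)+h+\Gamma\phi_\zeta.$$
By Proposition \ref{Prop:Gamma}, \eqref{Eq:Sstar2} and \eqref{Eq:phi},
$$|u(0)-h|_{\H^s}\lesssim r_0^{\frac12-s}+\ell^{\frac12-s}.$$
This is at most $\eps$ if we fix $r_0$ small and then take $T$ small. Since $\delta<\frac12$, we have $|h|_{(\ell)}=o(\ell^\delta)$ as $T\to0$. So \eqref{Eq:phi} gives $N(0)\leqslant M\ell^\delta$, provided that $M$ was chosen large enough. It also gives
$$\ell^{-\delta}z(0)=\widetilde P\mathcal E\zeta+o(1),$$
uniformly on $B$. As $P\mathcal E\zeta=\zeta$, we have $|\widetilde P\mathcal E\zeta-\zeta|\leqslant\frac12$ if $\eta$ was chosen small enough. Hence \eqref{Eq:Init} holds for $T$ small, and Proposition \ref{Prop:Shooting} gives \eqref{Eq:Main}.

The asymptotics of the norms of $u$ follow from those of $S_*$. Indeed, $|S_*|_\infty\sim\lambda^{-1}|Q|_\infty$, and $|S_*|_3^3\sim4\pi Jc_Q^3\log(1/\lambda)$ by the definition of $c_Q$.
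\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Stability}.]
Take $J=1$ and $r_0=1$. Write $S_*^{T,x}$ for the value at time 0 of the function \eqref{Eq:Sstar} with blow-up time $T$ and point $x$. Define $\phi_\zeta$ with the scale $\ell$ and the point $x_0$, and set
$$u_*=\Gamma S_*^{\ell^2,x_0},\qquad\mathcal V=\{\Gamma\phi_\zeta,\ \zeta\in E_1\}.$$
Let $u_0=u_*+h$ with $|h|_{(\ell)}\leqslant c\ell^\delta$ and $c\leqslant1$. Decompose $\zeta\in B$ as $\zeta_0+\zeta_1$, with $\zeta_1\in E_1$ and
$$\zeta_0=\big(-\ii\gamma S+y\cdot\nabla S+\tau\p_tS\big)(-1),\qquad(\gamma,y,\tau)\in\R\times\R^3\times\R.$$
We now shoot with the symmetry parameters in place of $\zeta_0$:
$$T=\ell^2(1+\ell^\delta\tau),\qquad x_1=x_0+\ell^{1+\delta}y,\qquad u(0)=\e^{-\ii\ell^\delta\gamma}(u_0+\Gamma\phi_{\zeta_1}).$$
Then
$$w(0)=\e^{-\ii\ell^\delta\gamma}(h+\Gamma\phi_{\zeta_1})+\Gamma\psi,\qquad\psi=\e^{-\ii\ell^\delta\gamma}S_*^{\ell^2,x_0}-S_*^{T,x_1}.$$
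The mean value theorem and \eqref{Eq:Sstar1} give $|\psi|_{\H^s}\lesssim\ell^{\delta+\frac12-s}$ for $s\in(\frac12,2]$. Hence $\psi$ satisfies the last two bounds of \eqref{Eq:phi}, uniformly on $B$. Since $\ell_0=\sqrt T\sim\ell$, this yields $N(0)\leqslant M\ell_0^\delta$ if $M$ was chosen large enough.

By Taylor's formula, $\ell_0^{-\delta}(D_{\ell_0}\psi)(x_1/\ell_0+\cdot)$ converges to $\zeta_0$ locally uniformly as $\ell\to0$, uniformly on $B$. Therefore
$$\ell_0^{-\delta}z(0)=\widetilde P(\zeta_0+\mathcal E\zeta_1)+O_{\widetilde P}(c)+o(1).$$
We have $P(\zeta_0+\mathcal E\zeta_1)=\zeta$. So \eqref{Eq:Init} holds if we choose $\eta$, then $c$, then $\ell$ small enough. Proposition \ref{Prop:Shooting} gives the result with $v=\Gamma\phi_{\zeta_1}$.
\end{proof}

\appendix

\section{Decay of the profile}\label{Sec:Appendix}

\begin{proof}[Proof of Lemma \ref{Lem:Profile}.]
Let $r=|y|$ and $\varphi=rQ$. Equation \eqref{Eq:S} becomes
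$$\varphi_{rr}+\frac\ii2r\varphi_r-\omega\varphi+r^{-2}|\varphi|^2\varphi=0.$$
Since $Q\in\L^4$ is radial and $\nabla Q\in\L^2$, the Cauchy-Schwarz and Hardy inequalities give $|\varphi|\lesssim r^{1/2}$ and $\varphi_r,\varphi/r\in\L^2(\d r)$. We use the variable $s=r^2\geqslant1$ and set
$$\psi=s^{-\frac12-\ii\omega}(r\varphi_r+2\ii\omega\varphi),$$
which belongs to $\L^2(\d r)$. A direct computation gives
\begin{equation}\label{Eq:System}
\varphi_s=-\frac{\ii\omega}s\varphi+\frac12s^{-\frac12+\ii\omega}\psi,\qquad\psi_s+\frac\ii4\psi=G,\qquad G=\frac12s^{-\frac32-\ii\omega}\big((4\omega^2-2\ii\omega)\varphi-|\varphi|^2\varphi\big).
\end{equation}
The bound $|\varphi|\lesssim s^{1/4}$ yields $|G|\lesssim s^{-3/4}$ and $|G_s|\lesssim s^{-7/4}+s^{-1}|\varphi_s|$. Since $\varphi_r\in\L^2(\d r)$, it follows that $\int_s^\infty|G_s|\lesssim s^{-3/4}$. After one integration by parts, we see that $\e^{\ii s/4}\psi$ has a limit at infinity. This limit is 0 because $\psi\in\L^2(\d r)$. Thus
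\begin{equation}\label{Eq:psi}
\psi(s)=-\int_0^\infty\e^{\ii\tau/4}G(s+\tau)\,\d\tau,\qquad|\psi(s)|\lesssim|G(s)|+\int_s^\infty|G_s|.
\end{equation}
In particular, $|(s^{\ii\omega}\varphi)_s|=\frac12s^{-1/2}|\psi|\lesssim s^{-5/4}$. Hence $\varphi$ is bounded and $|\varphi|$ has a limit $c_Q$.

Suppose that $\p_s^k\varphi=O(s^{-k})$ for all $k\leqslant n$, which is true for $n=0$. Then $\p_s^kG=O(s^{-3/2-k})$ for $k\leqslant n$. Differentiating the integral in \eqref{Eq:psi} gives $\p_s^k\psi=O(s^{-1/2-k})$ for $k\leqslant n$. The first equation of \eqref{Eq:System} then gives $\p_s^{n+1}\varphi=O(s^{-n-1})$. By induction, $|\nabla^kQ(y)|\lesssim(1+|y|)^{-1-k}$ for every $k$. This is the stated bound on the space derivatives of $S$. The time derivatives are estimated using $\p_tS=\ii(\Delta S+f(S))$.

Finally, suppose that $c_Q=0$, and let $\mu(s)$ be the supremum of $|\varphi|+s'|\varphi_s|$ over $s'\geqslant s$. By \eqref{Eq:psi}, $|\psi(s)|\lesssim s^{-3/2}\mu(s)$. Integrating $(s^{\ii\omega}\varphi)_s$ from infinity gives $|\varphi(s)|\lesssim\mu(s)/s$, and \eqref{Eq:System} gives the same bound for $s|\varphi_s(s)|$. Hence $\mu(s)\lesssim\mu(s)/s$, so $\varphi$ vanishes for large $s$. Uniqueness for the differential equation then forces $Q=0$, which is excluded.
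\end{proof}

\end{document}
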